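\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\def\O{\mathcal O}\def\F{\mathcal F}\def\G{\mathcal G}
\def\FF{\mathbb F}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\m{\mathfrak m}\def\La{\Lambda}\def\HH{\mathcal H}\def\SS{\mathcal S}
\def\spec{\operatorname{Spec}}\def\Ext{\operatorname{Ext}}
\def\IC{\mathrm{IC}}\def\iso{\xrightarrow{\ \sim\ }}

\begin{document}
\title{Algebraization of formal vanishing cycles and of their monodromy filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fargues showed that the stalk of the nearby cycles, filtered by perverse monodromy, is a formal invariant. His theory concerns completions of algebraic germs and sheaves. We remove this hypothesis and prove a wider invariance. Any perverse sheaf on the generic fibre of a formal germ is a slice of an algebraic family whose slices all have the same filtered stalk, Galois action included, although they need not be formally isomorphic. This gives an \'etale form of Mostowski's topological algebraization theorem, in equal and in mixed characteristic. We also show that Fargues's isomorphisms all come from isomorphisms of henselizations.
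\end{abstract}
\maketitle

\section{Notation and statement of the theorems}

Fix an excellent henselian discrete valuation ring $\O$, with uniformizer $\pi$ and fraction field $K$. Its residue field $k$ is assumed finite or algebraically closed, of characteristic $p>0$. Write $G_K$ for the absolute Galois group of $K$. For $x=(x_1,\dots,x_d)$ put
$$R=\widehat\O[[x]],\qquad \m=(\pi,x),$$
and let $\O\{x\}\subset R$ be the henselization of $\O[x]$ at $(\pi,x)$. Let $E$ be a finite extension of $\Q_\ell$, with $\ell\ne p$. Perverse sheaves are always constructible.

Let $A$ be a quotient of $R$ or of $\O\{x\}$, and let $\F$ be a perverse $E$-sheaf on $\spec A[1/\pi]$. Suppose that the complex of nearby cycles $R\Psi\F=\bar i^*R\bar j_*\F$ is perverse. Choose an element of inertia lifting a generator of $\Z_\ell(1)$, and let $N$ be the logarithm of the unipotent part of its action on $R\Psi\F$. The monodromy filtration of $N$ makes $R\Psi\F$ a filtered complex \cite[\S\S3, 5]{F}. We denote its stalk at the geometric closed point by
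$$L(\F)\in D^bF(E).$$
It carries an action of $G_K$. We extend $L$ to shifts of perverse sheaves by $L(\F[a])=L(\F)[a]$.

An \emph{algebraic triple} $(X,\F,\xi)$ consists of an $\O$-scheme $X$ of finite type, a perverse sheaf $\F$ on its generic fibre, and a point $\xi\in X(k)$. Taking $A=\O^h_{X,\xi}$ gives a filtered complex $L(\F,\xi)$, which is called $K(\F)_\xi$ in \cite{F}. The following theorem refines results of Berkovich \cite{B1}, Fujiwara \cite{Fu} and Huber \cite{Hu}.

\begin{theo}[Fargues \cite{F}]\label{fargues}
Let $(X,\F,\xi)$ and $(X',\F',\xi')$ be algebraic triples. An $\O$-isomorphism $f:\spec\widehat\O_{X,\xi}\to\spec\widehat\O_{X',\xi'}$ and an isomorphism $u:\F\to f^*\F'$ over $\widehat\O_{X,\xi}[1/\pi]$ induce an isomorphism $L(\F,\xi)\simeq L(\F',\xi')$.
\end{theo}

Fargues proves this by constructing $L(\F)$ for a complete ring $A$, under the hypothesis that $(A,\F)$ is the completion of an algebraic triple. This hypothesis can fail even for regular $A$ and constant $\F$. Following Whitney \cite{Wh}, take the equation
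\begin{equation}\label{whitney}
\pi=x_1x_2(x_1+x_2)(x_1+x_3x_2)(x_1+\theta(x_3)x_2),
\end{equation}
where $\theta(0)=0$ and $\theta \bmod\pi$ is transcendental over $k(x_3)$. The cross-ratios of the five branches of the special fibre along the $x_3$-axis generate a field of transcendence degree $2$ over $k$. For an algebraic germ they would be algebraic over the function field of a curve.

Nor can one reduce to the algebraic case by truncating equations. If $p\nmid 2n$, the geometric Milnor fibre of $x_1^2+x_2^n=\pi$ is connected, while that of $x_1^2=\pi$ is not.

Our main result has no hypothesis on the singularities or on the ramification of the sheaf. Write $\IC_A$ for the intersection complex of $\spec A[1/\pi]$.

\begin{theo}\label{main}
Let $A=R/(f_1,\dots,f_r)$ with $f_i\in\m$, let $\F$ be any perverse $E$-sheaf on $\spec A[1/\pi]$, and let $n\geq1$. There exist variables $y=(y_1,\dots,y_m)$, series
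$$F_1,\dots,F_r\in\O\{x,y\},\qquad F_i\equiv f_i \bmod \m^nR[[y]],$$
and a complex $\G$ on the generic fibre of $\O\{x,y\}/(F_1,\dots,F_r)$, with $\G[m]$ perverse, which have the following properties. For $g=(g_1,\dots,g_m)\in\m^{\oplus m}$, put $A_g=R/(F_i(x,g))_i$ and let $\G_g$ be the pull-back of $\G$ by $y\mapsto g$.
\begin{enumerate}
\item There is $\gamma\in\m^{\oplus m}$ such that $A_\gamma=A$ and $\G_\gamma\simeq\F$.
\item For \emph{every} $g$, the complexes $\G_g$ and $R\Psi\G_g$ are perverse, and restriction induces a $G_K$-equivariant isomorphism $L(\G)\iso L(\G_g)$ in $D^bF(E)$. In particular $L(\F)$ is defined, and
$$L(\F)\simeq L(\G_g)\quad\text{for all }g.$$
\item For every $g$ and every prime $\ell'\ne p$, there is a $G_K$-equivariant isomorphism $L(\IC_A)\simeq L(\IC_{A_g})$ with coefficients in $\Q_{\ell'}$. If $A[1/\pi]$ is regular, or of pure dimension $e$, then so is $A_g[1/\pi]$.
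\end{enumerate}
\end{theo}

When $(A,\F)$ is the completion of an algebraic triple, one can take $m=0$, and (2) is Fargues's comparison theorem. In general the slice $g=0$ is defined over $\O\{x\}$. In example \eqref{whitney} it is therefore not isomorphic to $A$, so (2) compares germs that Theorem \ref{fargues} does not.

\begin{coro}\label{alg}
For every $A$ as above and every $n$, there are an $\O$-scheme $X$ of finite type and a point $\xi\in X(k)$ such that $\O_{X,\xi}/\m_\xi^n\simeq A/\m^nA$ and, $G_K$-equivariantly and for all $\ell\neq p$,
$$L(\IC_A)\simeq L(\IC_{X_K},\xi).$$
\end{coro}

For algebraic triples, the same method strengthens the conclusion of Theorem \ref{fargues}.

\begin{theo}\label{hensel}
In the situation of Theorem \ref{fargues}, let $n\ge2$. There are an $\O$-isomorphism $f_0:\spec\O^h_{X,\xi}\to\spec\O^h_{X',\xi'}$, congruent to $f$ modulo $\m_\xi^n$, and an isomorphism $u_0:\F\to f_0^*\F'$ over $\O^h_{X,\xi}[1/\pi]$, which induce the same isomorphism $L(\F,\xi)\simeq L(\F',\xi')$ as $(f,u)$.
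\end{theo}

With finite coefficients, the existence of some $(f_0,u_0)$ follows from Artin approximation \cite{Ar}. An isomorphism of $\ell$-adic sheaves is not a finitely presented datum, so that argument does not apply here. For a general $\ell$-adic $\F$, we do not claim that the complex $\G$ of Theorem \ref{main} extends from the henselization to a scheme of finite type.

Over $\mathbb C$, Mostowski \cite{Mo} proved that every analytic germ is homeomorphic to an algebraic one, and Bilski, Parusi\'nski and Rond \cite{BPR} extended this to functions. Corollary \ref{alg} is a cohomological analogue of these results. From them, and from P{\l}oski \cite{Pl}, comes the idea of placing a transcendental solution in an algebraic family. Their proofs use Zariski equisingularity, which does not control wild ramification. On the \'etale side, Berkovich \cite{B2} proved finiteness of vanishing cycles for formal schemes that need not be algebraizable.

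Like \cite{F}, we use Popescu's theorem. We combine it with Gabber's results on excellent schemes \cite{ILO}. The main difficulty is to find one family that works for all finite extensions of $K$, all coefficients and all cohomological degrees. This is done in Theorem \ref{key}.

\section{$\ell$-adic complexes on excellent schemes}

\subsection{Gabber's theorems}

We consider perverse sheaves on schemes of finite type over an excellent henselian local ring with finite or algebraically closed residue field of characteristic $p$. Dimensions and perversity refer to the function
$$\delta(z)=\dim\overline{\{s\}}+\operatorname{trdeg}(k(z)/k(s)),$$
where $s$ is the image of $z$ in the base. On generic fibres, in \S1 and \S7, we use $\delta-1$. Let $\La$ be the ring of integers of $E$, $\varpi$ a uniformizer, and $\FF=\La/\varpi$. We use the following facts.

\begin{itemize}
\item[(G1)] Direct images by morphisms of finite type preserve $D^b_c(-,\FF)$ and have finite cohomological dimension. An open subset of a strictly local scheme of dimension $e$ has $\ell$-cohomological dimension at most $2e$ \cite[XIII, XVIII]{ILO}.
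\item[(G2)] The affine Lefschetz theorem, absolute purity and biduality hold \cite[XV--XVII]{ILO}. Hence $j_!$ and $Rj_*$ are t-exact for an affine immersion $j$, and $\mathcal L[e]$ is perverse for a local system $\mathcal L$ on a regular scheme of pure dimension $e$.
\item[(G3)] Direct images commute with regular base change \cite[7.1.6]{Fu}. If $u$ is a regular local morphism whose closed fibre has dimension $m$, then $u^*[m]$ is t-exact. Indeed, it is right t-exact by flatness, and it commutes with duality up to a twist \cite[XVII]{ILO}.
\end{itemize}

\subsection{Integral coefficients}\label{integral}

We view $D^b_c(X,\La)$ as the category of derived $\varpi$-complete objects of $D(X_{\text{\'et}},\La)$ whose reduction $M/\varpi=M\otimes^L\FF$ is bounded and constructible \cite{Ek,BS}. Inverting $\ell$ gives $D^b_c(X,E)$.

The functor $-\otimes^L(E/\La)[-1]$ identifies complete objects with objects having torsion cohomology, and it preserves reductions. We use this torsion description. In it, inverse images, direct images and $R\Psi$ are the ordinary functors. An object vanishes if its reduction does.

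Perverse $\La$-sheaves form a noetherian category \cite[\S5]{F}. So each of them is built by extensions from perverse $\FF$-sheaves and a torsion-free object. The torsion-free perverse objects are exactly the complexes with perverse reduction. Thus, for the functors considered below, t-exactness over $\FF$ implies t-exactness over $\La$ and over $E$.

For a set $\SS$ of constructible $\FF$-sheaves on $X$, let $\langle\SS\rangle$ be the triangulated subcategory of $D(X_{\text{\'et}},\La)$ that it generates. Put
$$D_\SS(X)=\{M\in D^b_c(X,\La)\mid M/\varpi\in\langle\SS\rangle\}.$$

\begin{lemm}\label{lift}
Let $u:X'\to X$ be a morphism between open subsets of local schemes as above. If $u^*$ is bijective on $\Ext^i_\FF(M,M')$ for all $i$ and all $M,M'\in\SS$, then $u^*:D_\SS(X)\to D_{u^*\SS}(X')$ is an equivalence.
\end{lemm}
\begin{proof}
The triangle $M[1]\to M\otimes^L_\La\FF\to M$ shows that $u^*$ is also bijective on $\Ext^i_\La(M,M')$. By (G1) and \cite[\S6.4]{BS}, the objects of $\SS$ and $u^*\SS$ are compact. Hence $u^*$ is an equivalence between the localizing subcategories that they generate, and it identifies $\langle\SS\rangle$ with $\langle u^*\SS\rangle$. A torsion complex $M$ is the homotopy colimit of the fibres of $\varpi^n:M\to M$, so it lies in the localizing subcategory generated by $M/\varpi$. The lemma follows.
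\end{proof}

\section{Vanishing cycles along a function}

In this section, schemes lie over a strictly henselian base. When $k$ is finite, we extend scalars to $\O^{sh}$ before applying the functors defined here, without further mention.

Let $t$ be a function on $Y$. Let $i:V(t)\to Y$ be the inclusion and $j_t$ the complementary open immersion. Let $\tilde j:\tilde Y\to Y$ be the $\Z_\ell(1)$-torsor over $Y[1/t]$ of $\ell$-power roots of $t$. Put
$$\psi_tM=i^*R\tilde j_*\tilde j^*M,\qquad \phi_tM=\operatorname{Cone}(i^*M\to\psi_tM).$$
These functors commute with proper direct images, regular base change and filtered colimits. If $T$ generates $\Z_\ell(1)$, there is a triangle
\begin{equation}\label{wang}
i^*Rj_{t*}j_t^*M\longrightarrow\psi_tM\xrightarrow{\,T-1\,}\psi_tM.
\end{equation}
The next lemma is classical for varieties (see \cite{Be,Il}). We include a proof, since $t$ need not define a morphism to a trait.

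\begin{lemm}\label{exact}
The functors $\psi_t[-1]$ and $\phi_t[-1]$ preserve $D^b_c$ and are t-exact.
\end{lemm}
\begin{proof}
It is enough to work over $\FF$. We first show that $T-1$ is nilpotent on each $\HH^n\psi_tM$. A constructible sheaf has a right resolution by direct images of constant sheaves under finite maps, so we may take $M=\FF$.

Suppose that $Y$ is regular and that $V(t)$ is supported on a strict normal crossings divisor. By purity, the stalks of $\psi_t\FF$ are the cohomology of $\Z_\ell(1)^b$ with values in the continuous functions $\Z_\ell(1)\to\FF$. The action is through the map $\Z_\ell(1)^b\to\Z_\ell(1)$ given by the multiplicities of $t$. The image of this map acts trivially on cohomology, so $(T-1)^{\ell^s}=T^{\ell^s}-1$ vanishes on it for some fixed $s$.

In general, Gabber's uniformization theorem \cite[VII, 1.1]{ILO} gives an h-hypercover $\epsilon:Y_\bullet\to Y$ whose components are of this kind or have $t=0$. We have $\psi_t\FF=Ri^!j_{t!}\mathcal K[1]$, where $\mathcal K$ is the direct image of $\FF$ from $\tilde Y$ to $Y[1/t]$. Cohomological descent for $j_{t!}\mathcal K$, together with $Ri^!R\epsilon_*=R\epsilon_*Ri^!$, gives $\psi_t\FF=R\epsilon_*\psi_t\FF$. Nilpotence in each degree follows.

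So $\HH^n\psi_tM$ is fixed by an open subgroup of $\Z_\ell(1)$. That subgroup has cohomological dimension $1$, so $\HH^n\psi_tM$ is a quotient of the corresponding sheaf at a finite level of the tower. By (G1), $\psi_tM$ is in $D^b_c$.

Now let $M$ be perverse. By (G2), the first term of \eqref{wang} lies in perverse degrees $-1$ and $0$. Since $T-1$ is nilpotent, it has nonzero kernel and cokernel on every nonzero ${}^pH^a\psi_tM$. Hence $\psi_tM$ lies in degree $-1$. Both arrows
$${}^pH^{-1}i^*M\to{}^pH^{-1}i^*Rj_{t*}j_t^*M\to{}^pH^{-1}\psi_tM$$
are injective, the first because $Ri^!M\in{}^pD^{\geq0}$. So $\phi_tM$ also lies in degree $-1$.
\end{proof}

\begin{lemm}\label{acyclic}
\begin{enumerate}
\item If $(q,t):Y\to Y_0\times\A^1$ is a regular morphism, then $\phi_t(q^*M)=0$ for all $M\in D^+(Y_0,\FF)$.
\item Let $j:U\to Y$ be an open immersion. If $\phi_t(Rj_*M)=0$, then the formation of $Rj_*M$ commutes with restriction to $V(t)$.
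\end{enumerate}
\end{lemm}
\begin{proof}
For (1), regular base change reduces us to $Y=Y_0\times\A^1$. At a finite level of the tower, relative purity gives $M\oplus M(-1)[-1]$. The transition maps multiply the second summand by $\ell$, so the colimit is $M$.

For (2), put $M'=Rj_*M$. Since $i^*M'\to\psi_tM'$ is an isomorphism, \eqref{wang} gives $i^*M'\simeq Ri^!M'[2]$. As $Ri^!$ commutes with $Rj_*$, the complex $i^*M'$ is a direct image from $U\cap V(t)$. It is therefore the direct image of its own restriction.
\end{proof}

\section{Semistable uniformization after Gabber}

A \emph{germ} is a complete noetherian local $\O$-algebra whose residue field is finite over $k$. We write $\O'$, $\O''$ for rings of integers of finite extensions of $K$, and $\pi'$, $\pi''$ for their uniformizers. Every finite extension of $\widehat K$ is the completion of a finite extension of $K$.

A morphism of finite type $W\to Y$ is an \emph{h-cover} if some proper surjection $Y'\to Y$ factors through $W$ Zariski locally on $Y'$. Such covers are stable under composition and base change, and they include the smooth surjections \cite[II]{ILO}.

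\begin{defi}
A pair $(W,D)$ over $\O$ is \emph{semistable} if $W$ is regular, $D$ is a strict normal crossings divisor, and each connected component of $W$ satisfies one of two conditions: either $\pi=0$ on it, or it is a scheme over some $\O''$ on which $\pi''$ cuts out a reduced divisor contained in $D$.
\end{defi}

This property is preserved by regular base change. Suppose that $W$ is of finite type over a regular excellent affine scheme $M$. Then $(W,D)$ is semistable exactly when it locally has a \emph{presentation}
$$W=V(v_1,\dots,v_c)\subset\Omega,\qquad D=V(z_1\cdots z_b),$$
with $\Omega$ open in an affine space over $M$, such that:
\begin{itemize}
\item[(P1)] at each $w\in W$, the $v_i$ and those $z_j$ that vanish at $w$ are linearly independent in $\m_{\Omega,w}/\m_{\Omega,w}^2$;
\item[(P2)] either $\pi=0$ on $W$, or $W$ is an $\O''$-scheme on which $\pi''$ is a unit times a product of distinct $z_j$.
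\end{itemize}
For arbitrary functions $v_i,z_j$, the locus where (P1) holds is open, by excellence.

The proof below is Gabber's proof of weak uniformization \cite[III--VII]{ILO}, keeping track of the base trait. Berkovich \cite{B2} uses a version of it for special formal schemes.

\begin{prop}\label{unif}
Let $Y$ be proper over a germ, and let $Z\subset Y$ be closed and nowhere dense. There are a semistable pair $(W,D)$ and an h-cover $W\to Y$ such that $D$ contains the preimage of $Z$.
\end{prop}
\begin{proof}
We argue by induction on $\dim Y$.

\emph{Reduction to a germ.} It suffices to cover a neighbourhood of each closed point $s\in Y$. Assume the result for $\widehat Y=\spec\widehat\O_{Y,s}$. Shrink $Y$ and embed it as a closed subscheme in a regular excellent affine scheme $M$. By Popescu's theorem \cite{Po}, $\spec\widehat\O_{M,s}$ is a limit of smooth affine $M$-schemes $M_\beta$. Let $s_\beta\in Y_\beta=Y\times_MM_\beta$ be the image of the closed point.

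Descend to some $M_\beta$ the cover $W\to\widehat Y$, its presentations, the relations (P2), the inclusion of the preimage of $Z$ in $D$, and a proper surjection that locally factors through $W$. Condition (P1) holds at the points over $s_\beta$, since it holds after pull-back to $W$. By properness, the open locus of (P1) is an h-cover over a neighbourhood of $s_\beta$. That neighbourhood is smooth over $Y$, which gives the required cover near $s$.

\emph{Fibration in curves.} We may now assume that $Y=\spec A$ for a normal integral germ $A$. If $\pi=0$ in $A$, the assertion is \cite[VII, 1.1]{ILO}. If $\pi\ne0$ and $\dim A=1$, it is clear. So let $\pi\neq0$ and $\dim A=e+1\geq2$.

Epp's theorem \cite{Ep} applies to an extension of discrete valuation rings with residue fields $k\subset k_1$ such that $\bigcap_nk_1^{p^n}$ is separable algebraic over $k$. It says that the ramification indices become $1$ after a finite extension of the base and normalization. At a generic point $\mathfrak p$ of $V(\pi)$, this intersection is the residue field of the normalization of $A/\mathfrak p$, so the hypothesis holds. Since $k$ is perfect, the conclusion persists under further extensions. After a finite cover, we may thus assume that $A$ is a normal $\widehat\O'$-algebra with the same residue field and that $A/\pi'$ is reduced.

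The ring $A/\pi'$ is also equidimensional. By the Cohen--Gabber theorem \cite[IV, 2.1.1]{ILO}, it is finite and generically \'etale over a power series ring over its residue field. Lifting the variables gives a finite injection $\widehat\O'[[s_1,\dots,s_e]]\to A$, which is \'etale over the prime $(\pi')$. Choose a nonunit $\Delta\notin(\pi')$ such that this map is \'etale outside $V(\Delta)$ and $Z\subset V(\pi\Delta)$. After a change of variables, Weierstrass preparation lets us assume that $\Delta$ is a distinguished polynomial in $s_e$ over $R_1=\widehat\O'[[s_1,\dots,s_{e-1}]]$.

Then $R_1[[s_e]]$ is the $\Delta$-adic completion of $R_1[s_e]$. By Elkik's theorem \cite[Th.~5]{El}, a finite algebra over this completion that is \'etale outside $V(\Delta)$ comes from the henselization along $\Delta$. So $A$ comes from a finite algebra over an \'etale $R_1[s_e]$-algebra. We obtain a regular morphism $\spec A\to C$, where $C$ is integral and of finite type over $R_1$, with generic fibre of dimension $1$. It suffices to treat $(C,V(\pi\Delta))$. We compactify, and so assume $C$ projective over $R_1$, with a nowhere dense closed subset $Z_C$.

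\emph{The relative curve.} After alterations of the base and of $C$, the generic fibre is smooth and geometrically irreducible. De Jong's theorem \cite[2.4]{dJ} gives further alterations to a nodal curve $C_1\to S_1$, smooth outside a proper closed subset $Z_1\subset S_1$. Moreover the preimage of $Z_C$ lies in the union of the preimage of $Z_1$ and a divisor $H$, which is \'etale over $S_1$ and contained in the smooth locus.

By induction, cover $(S_1,Z_1\cup V(\pi))$ by a semistable pair $(W,D)$, and pull $C_1$ back to $W$. Its smooth locus, with $H$ and the preimage of $D$, is semistable. Near a node it is \'etale locally of the form $uv=\prod z_j^{n_j}$. If $n_1>0$, blow up $(u,z_1)$. One chart is $uw=z_1$, which is semistable with the preimage of $D$. The other has the original form with $n_1$ replaced by $n_1-1$. Induction on $\sum n_j$ ends the proof.
\end{proof}

\section{Models and slices}

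\subsection{Models}\label{models}

By Popescu's theorem, $R$ is a filtered colimit of smooth $\O[x]$-algebras $B_\alpha$. The image of the closed point in $\spec B_\alpha$ is $k$-rational. Choosing coordinates $y=(y_1,\dots,y_m)$ there identifies the henselization and the completion of $B_\alpha$ with
$$Q=\O\{x,y\},\qquad P=R[[y]].$$
The map $B_\alpha\to R$ becomes $y\mapsto\gamma$ for some $\gamma\in\m^{\oplus m}$. Note that $m$ depends on $\alpha$.

A finite diagram of $R$-schemes of finite type descends to some $B_{\alpha_0}$. We fix such a descent. For $\alpha\geq\alpha_0$, we call its base change to $P$ (or to $Q$) the \emph{model}, and write $Y_P$ for the model of $Y$. Two descents agree for $\alpha$ large. For $\alpha$ large, models retain identities between functions, inclusions of constructible sets, and the usual properties of morphisms: proper, finite, affine, \'etale, radicial, surjective, open or closed immersion (EGA IV, \S\S8 and 17.7).

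Since $\varinjlim B_\alpha/(\pi,x)^n=\O[x]/(\pi,x)^n$, we also have:
\begin{equation}\label{congr}
\text{for $\alpha$ large, the images of a given $b\in B_{\alpha_0}$ in $P$ and in $R\subset P$ agree modulo $\m^nP$.}
\end{equation}

For $g\in\m^{\oplus m}$ and $0\le a\le m$, put
$$t_i=y_i-g_i,\qquad P_a=P/(t_1,\dots,t_a),\qquad Y_a=Y_P\otimes_PP_a .$$
Thus $P_m=R$. We denote restriction to $P_m$ by a subscript $g$. All the schemes $Y_a$ have the same closed fibre as $Y$.

\begin{lemm}\label{chart}
Let $(W,D)$ be a semistable pair with a presentation over $R$. For $\alpha$ large, the following holds for all $g$, all $a$, and all closed points $w$ of the closed fibre. The ring $\O_{W_a,w}$ is regular of dimension $\dim\O_{W,w}+m-a$. The $z_j$ vanishing at $w$, together with $t_{a+1},\dots,t_m$, form part of a regular system of parameters.
\end{lemm}
\begin{proof}
The cotangent space of $\Omega_P$ at $w$ is the direct sum of that of $\Omega$ and of the span of the $y_i$. By \eqref{congr} with $n=2$, the models of the $v_i$ and $z_j$ have the same classes as the $v_i$ and $z_j$. These lie in the first summand and are independent by (P1). The $t_i$ project to a basis of the second summand. So all these classes together are independent.
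\end{proof}

\begin{lemm}\label{regular}
Let $Y$ be proper over $R$, and let $V\subset Y$ be a dense regular open subscheme. For $\alpha$ large and all $g,a$, the scheme $V_a$ is regular and dense in $Y_a$. A connected component of $V$ of dimension $e$ gives a scheme of pure dimension $e+m-a$.
\end{lemm}
\begin{proof}
Apply Proposition \ref{unif} to $Z=Y-V$. Take models of $(W,D)$ and of a proper surjection $Y'\to Y$ that locally factors through $W$. Every point of $Y'_a$ specializes to the closed fibre. So every $s\in Y_a$ is the image of some $w\in W_a$ that specializes to a closed point of the closed fibre. By Lemma \ref{chart}, $W_a$ is regular at $w$ and $D_a$ is a divisor there. Hence $s$ is in the closure of $V_a$.

The preimage of $V$ in $W$ and $V$ itself are regular. We can therefore cover them by finitely many open sets with equations
$$V:\ v_1=\dots=v_{c'}=0\ \text{ in }\A^{n'}_R,\qquad W:\ v_1=\dots=v_c=0\ \text{ in }\A_R^{n'+n''},$$
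where $c'\le c$ are the codimensions and $W\to V$ is induced by the projection. Take models of these equations, and suppose that $s\in V_a$. By Lemma \ref{chart}, $W_a$ is regular of codimension $c$ at $w$. So $v_1,\dots,v_c$ are independent in the cotangent space at $w$, and therefore $v_1,\dots,v_{c'}$ are independent at $s$. Thus $V_a$ is regular of codimension $c'$.
\end{proof}

\subsection{Transversal complexes}

The following notion is a variant of Saito's transversality \cite{Sa}.

\begin{defi}
A complex $M$ on a $P$-scheme $\mathcal Y$ of finite type is \emph{transversal} if
$$\phi_{t_{a+1}}(M|_{\mathcal Y\otimes P_a})=0\qquad\text{for all $g\in\m^{\oplus m}$ and all $0\le a<m$.}$$
\end{defi}

We use the same definition on $\mathcal Y\otimes\O^{sh}$.

\begin{lemm}\label{trans}
The transversal objects of $D^b_c(\mathcal Y,\La)$ form a triangulated subcategory, stable under perverse truncations and perverse subquotients. On it, $M\mapsto M_g[-m]$ is t-exact.
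\end{lemm}
\begin{proof}
Fix $g$, and let $\mathcal T_a$ be defined by the first $a$ conditions. Suppose that $\mathcal T_a$ has these stability properties and that $M\mapsto M|_{P_a}[-a]$ is t-exact on it. By Lemma \ref{exact}, $\mathcal T_{a+1}$ is the kernel of a t-exact functor on $\mathcal T_a$, so it has the same stability properties. On $\mathcal T_{a+1}$ we have $M|_{P_{a+1}}=\psi_{t_{a+1}}(M|_{P_a})$, and Lemma \ref{exact} gives the t-exactness.
\end{proof}

\section{The key theorem}

From now on, $\O'$ runs over the rings of integers of the finite separable extensions of $K$.

\begin{theo}\label{key}
Let $Y$ be proper over $R$, and let $j:U\to Y$ be an open immersion. For $\alpha$ large, the complex $Rj_*\FF$ on $Y_P\otimes_\O\O'$ is transversal, and its formation commutes with restriction to every slice. The bound on $\alpha$ is independent of $\O'$, $\ell$ and $\FF$.
\end{theo}

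Descent along a truncated hypercover only controls a fixed range of degrees. This is not enough, because $\dim P$ grows with $\alpha$. We use instead a tower of alterations whose length depends only on $\dim Y$. The mechanism is the familiar nilpotence of locally trivial maps; compare the use of towers of covers in \cite{Bh}.

\begin{lemm}\label{nilp}
Let $\mathcal Z$ be proper over a strictly henselian local ring, with closed fibre of dimension at most $e$. Let $M_0\to\dots\to M_{2e+1}$ be morphisms in $D^b_c(\mathcal Z,\FF)$, each of which vanishes on every strict localization of $\mathcal Z$. Then their composite is zero.
\end{lemm}
\begin{proof}
Since the $M_i$ are constructible, each morphism gives the zero section of the sheaf $\HH^0R\mathcal Hom(M_i,M_{i+1})$. So it lifts to a map $\FF\to\tau_{\le-1}R\mathcal Hom(M_i,M_{i+1})$. Taking tensor products, the composite comes from a class in $H^0(\mathcal Z,M)$ for a bounded complex $M$ in degrees $\le-2e-1$. This group vanishes by proper base change.
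\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Given $g$, $a<m$, $\O'$ and $\FF$, put $t=t_{a+1}$ and
$$C(Y,U)=\phi_t(Rj_*\FF),\qquad\text{computed on }Y_a\otimes\O'.$$
We use this notation for nonproper schemes as well. By Lemma \ref{acyclic}(2) and induction on $a$, it suffices to show that, for $\alpha$ large, $C(Y,U)=0$ for all these choices. We argue by induction on $e=\dim Y$. Only finitely many $R$-schemes will occur, and they do not depend on the choices.

\emph{Step 1: reductions.} The Mayer--Vietoris sequence for a closed cover and the induction hypothesis reduce us to $Y$ integral. We may assume $U\neq\emptyset$. Since $\phi_t$ commutes with proper direct images, we may blow up $Y-U$. So we assume that $Y-U$ is the support of an effective Cartier divisor. Then $j$ is affine.

\emph{Step 2: semistable pairs.} Let $(W,D)$ be a semistable pair with a presentation over $R$, and let $U_W$ be the complement of $V(\prod_{j\in J}z_j)$ for some $J$. We claim that, for $\alpha$ large, $C(W,U_W)$ vanishes above $\spec\O_{W_a,w}$ for every closed point $w$ of the closed fibre.

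Keep only the $z_j$ that vanish at $w$, and absorb the unit of (P2) into one of them. They define a morphism $q:\spec\O_{W_a,w}\to\Sigma$, where
$$\Sigma=\spec k[z]\qquad\text{or}\qquad\Sigma=\spec\O''[z]/(z_1\cdots z_{b'}-\pi'').$$
By Lemma \ref{chart}, the morphism $(q,t)$ to $\Sigma\times\A^1$ takes a regular system of parameters at the origin to part of one at $w$. The residue extension is finite and separable. So $\widehat\O_{W_a,w}$ is a power series ring over a finite \'etale extension of the completed local ring of the origin. As $\Sigma$ is excellent, $(q,t)$ is regular, and it stays regular after $\otimes_\O\O'$.

The open set $U_W$ is the preimage of an open subset of $\Sigma$. By (G3), $Rj_*\FF$ is a pull-back from $\Sigma\otimes\O'$. Lemma \ref{acyclic}(1) proves the claim.

\emph{Step 3: a map that is zero.} We construct a tower of alterations of integral schemes
$$Y'=Y^{(2e+1)}\to\dots\to Y^{(0)}=Y,$$
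and write $U^{(i)}$, $U'$ for the preimages of $U$. Given $Y^{(i)}$, apply Proposition \ref{unif} to $Y^{(i)}-U^{(i)}$. The preimage of this set in $W$ is locally defined by one equation and lies in $D$. So it is a union of components of $D$, and Step 2 applies on a finite open cover of $W$. Choose a proper surjection onto $Y^{(i)}$ that locally factors through $W$, and let $Y^{(i+1)}$ be the closure of a closed point of its generic fibre.

Take models of all these data. Locally on $Y^{(i+1)}_a$, the base change map from the pull-back of $C(Y^{(i)},U^{(i)})$ to $C(Y^{(i+1)},U^{(i+1)})$ factors through the pull-back of $C(W,U_W)$. Every point of $Y^{(i+1)}_a$ specializes to a closed point of the closed fibre. By Step 2, the map vanishes on every strict localization.

Pull these $2e+1$ maps back to $Y'_a\otimes\O'$, whose closed fibre has dimension at most $e$. By Lemma \ref{nilp} their composite is zero. Writing $\epsilon:Y'\to Y$, adjunction shows that
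\begin{equation}\label{zero}
C(Y,U)\longrightarrow R\epsilon_*C(Y',U')=\phi_tRj_*(R\epsilon_*\FF)
\end{equation}
is zero.

\emph{Step 4: the same map is injective.} Choose a dense regular affine open $\nu:V\to U$, contained in the generic or in the special fibre, over which $\epsilon$ is the composite of a finite universal homeomorphism and a finite \'etale cover. The complements of $V$ in $Y$ and of $\epsilon^{-1}V$ in $Y'$ have dimension less than $e$. Apply the induction hypothesis to them, with the open subsets induced by $U$ and $U'$. For $\alpha$ large, it identifies \eqref{zero} with the image of the injection of local systems
$$\FF\longrightarrow\epsilon_*\FF\qquad\text{on }V_a\otimes\O'$$
under the functor $\phi_tRj_*\nu_!$.

By Lemma \ref{regular}, $V_a$ is regular of pure dimension. So is $(V_a\otimes\O')_{\rm red}$, which is \'etale over it. The immersions $\nu$ and $j$ are affine. By (G2) and Lemma \ref{exact}, $\phi_tRj_*\nu_!$ is, up to a fixed shift, an exact functor from local systems to perverse sheaves. Thus \eqref{zero} is a monomorphism of shifted perverse sheaves. Since it is zero, $C(Y,U)=0$.
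\end{proof}

\section{Proof of the main theorem}

\subsection{Hypotheses and notation}

We keep the notation of \S\ref{models}. For each $\O'$, let $\kappa$ be the inclusion of the generic fibre in $\spec(P\otimes\O')$. We call $\G\in D^b_c(Q[1/\pi],\La)$ \emph{good} if, after pull-back to $P\otimes\O'$, both $\kappa_!\G$ and $R\kappa_*\G$ are transversal, for all $\O'$.

This condition is stable under cones and can be checked on $\G/\varpi$. The functors $\kappa_!$ and $R\kappa_*$ are t-exact up to a shift. So, by Lemma \ref{trans}, goodness passes to perverse truncations and subquotients.

An \emph{elementary sheaf} on $\spec R[1/\pi]$ is a sheaf $\iota_!\mathcal L$ of the following form. The map $\iota$ is the inclusion of a closed subscheme $S$ of a principal open set, and $\mathcal L$ is attached to a torsor $\tilde S\to S$ under a finite group $G$ and to a finite $\FF[G]$-module. Every constructible $\FF$-sheaf is an iterated extension of elementary ones. A model of the torsor gives a model of the sheaf.

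\begin{prop}\label{elem}
Let $\SS$ be a finite set of elementary sheaves. For $\alpha$ large, their models over $Q$ are good, and restriction to any slice is bijective on all the groups $\Ext^i_\FF$ between them. The bound on $\alpha$ depends only on the torsors and their chosen descents.
\end{prop}
\begin{proof}
Let $\rho:\tilde S\to\spec R[1/\pi]$ be the projection. Since $\FF[G]$ is self-injective, $\iota_!\mathcal L$ has both a left and a right resolution by finite sums of copies of $\rho_!\FF$.

By Zariski's main theorem, $\tilde S$ is open in a finite $R$-scheme. Lifting a presentation of the \'etale algebra of $\tilde S$ shows that $\tilde S$ is also closed in an affine \'etale $R[1/\pi]$-scheme. This gives exact sequences
$$0\to\rho_!\FF\to q_*\FF\to q'_*\FF\to0,\qquad 0\to b'_!\FF\to b_!\FF\to\rho_!\FF\to0,$$
where $q,q'$ are generic fibres of finite $R$-schemes and $b,b'$ are separated and \'etale. For $\alpha$ large, the same resolutions and sequences exist on the models.

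Let $Y$ be a finite $R$-scheme with generic fibre $q$, and let $Y_k$ be its special fibre. Theorem \ref{key}, applied to the pairs $(Y,Y[1/\pi])$, $(Y,Y)$ and $(Y_k,Y_k)$, shows that $q_*\FF$ is good. Hence $\rho_!\FF$ is good. Goodness is the vanishing of triangulated functors that send $D^{\geq0}$ into $D^{\geq-1}$. So it passes to $\iota_!\mathcal L$ through the right resolution.

For the second assertion, use left resolutions in the first variable and right resolutions in the second. We are reduced to the groups
$$\Ext^i(b_!\FF,q_*\FF)=H^i(U,\FF),$$
where $U$ is the fibre product of $b$ and $q$. Choose an open immersion $j$ of $U$ into a finite $R$-scheme. Over a henselian base, $H^i(U,\FF)$ is the cohomology of the restriction of $Rj_*\FF$ to the closed fibre. The formation of $Rj_*\FF$ commutes with $Q\to P$ by (G3), and with restriction to slices by Theorem \ref{key}.
\end{proof}

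\subsection{Perversity and monodromy on the slices}

\begin{prop}\label{slices}
Let $\G$ be good, with $\G[m]$ perverse. Then $\G\otimes E$ satisfies assertion (2) of Theorem \ref{main}.
\end{prop}
\begin{proof}
On $\O$-schemes of finite type, $R\Psi$ preserves constructibility and is t-exact (Deligne, Gabber; see \cite[\S4]{Il}). Every constructible $\FF$-complex on $Q[1/\pi]$ comes from such a scheme. So the same holds over $Q$ with coefficients in $\FF$, and then in $\La$ by \S\ref{integral}. By (G3), passing from $Q$ to $P$ preserves these properties of $R\Psi\G$ and does not change $L(\G\otimes E)$. We now work over $P$.

The complex $R\Psi\G$ is the colimit over $\O'$ of the restrictions of $R\kappa_*\G$ to the special fibre. These restrictions are the cones of the maps $\kappa_!\G\to R\kappa_*\G$. Hence $R\Psi\G$ is transversal. By Lemma \ref{acyclic}(2), applied $m$ times, each $R\kappa_*\G$ commutes with restriction to the slice $g$. In the colimit, the $G_K$-equivariant base change map
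\begin{equation}\label{bc}
(R\Psi\G)_g\longrightarrow R\Psi(\G_g)
\end{equation}
is an isomorphism.

By Lemma \ref{trans}, $\G_g$ and $(R\Psi\G)_g$ are perverse, and $M\mapsto M_g[-m]$ is exact on the subquotients of $R\Psi\G[m]$. Invert $\ell$. The isomorphism \eqref{bc} commutes with inertia, hence with $N$. An exact functor carries the monodromy filtration of a nilpotent endomorphism to that of its image. So \eqref{bc} is an isomorphism of filtered perverse sheaves, and therefore of filtered complexes. Every slice contains the closed point of $\spec P$. Taking stalks there gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let the $F_i$ be models of the $f_i$. The congruences hold for $\alpha$ large by \eqref{congr}.

Choose a $\La$-complex $\F^\circ$ on $\spec A[1/\pi]$ with $\F^\circ\otimes E=\F$, and view it on $\spec R[1/\pi]$. Its reduction lies in $\langle\SS\rangle$ for a finite set $\SS$ of elementary sheaves supported on $V(f_1,\dots,f_r)$. Take $\alpha$ so large that Proposition \ref{elem} applies and that the models of these sheaves are supported on $V(F_1,\dots,F_r)$.

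By Lemma \ref{lift}, there is a $\La$-complex $\G^\circ$ on $Q[1/\pi]$ with $\G^\circ_\gamma\simeq\F^\circ$, whose reduction lies in the category generated by the models. It is therefore good and supported on $V(F_1,\dots,F_r)$. Put
$$\G={}^pH^m(\G^\circ)[-m]\otimes E.$$
Lemma \ref{trans} gives $\G_\gamma={}^pH^0(\F^\circ)\otimes E=\F$. This proves (1), and Proposition \ref{slices} gives (2).

For (3) we impose finitely many further conditions on $\alpha$. Let $Y$ be the reduced closure of $\spec A[1/\pi]$ in $\spec R$, and let $V$ be a dense regular affine open subset of $Y[1/\pi]$. By Lemma \ref{regular}, $V_g$ is regular and dense in $Y_g[1/\pi]$, which has the same underlying space as $\spec A_g[1/\pi]$. The dimensions of its components are those of the components of $V$. If $A[1/\pi]$ is regular, we take $V=\spec A[1/\pi]$. This proves the last sentence of (3).

Let $\iota$ be the affine immersion into $\spec R[1/\pi]$ of a connected component of $V$, of dimension $e$. For any $\ell'\neq p$, form on the model the perverse sheaf
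$$\mathcal I=\operatorname{Im}\bigl(\iota_!\Z_{\ell'}[e+m]\to R\iota_*\Z_{\ell'}[e+m]\bigr).$$
The source is good by Proposition \ref{elem}, so $\mathcal I$ is good. By Theorem \ref{key}, the target is transversal and its formation commutes with restriction to slices. The required bounds on $\alpha$ do not depend on $\ell'$.

By Lemma \ref{trans}, $\mathcal I_g[-m]$ is the corresponding image on the slice $g$. Summing over the components of $V$ and inverting $\ell'$, we obtain $\IC_{A_g}$ for every $g$. Proposition \ref{slices} now gives (3).\qed

\begin{proof}[Proof of Corollary \ref{alg}]
Choose $(X,\xi)$ with $\O^h_{X,\xi}=\O\{x\}/(F_i(x,0))_i$. Its completion is $A_0$. By (G3), completion preserves both $\IC$ and $L$. Apply Theorem \ref{main}(3) with $g=0$.
\end{proof}

Corollary \ref{alg} carries results on varieties over to arbitrary formal germs. Here is an example, with the monodromy filtration indexed increasingly.

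\begin{coro}
Let $k$ be finite, and let $A$ be a quotient of $k[[\pi,x]]$ such that $A[1/\pi]$ has pure dimension $e$. The eigenvalues of a lift of geometric Frobenius on $H^i(\operatorname{Gr}_aL(\IC_A))$ are Weil numbers of weights at most $e+a+i$.
\end{coro}
\begin{proof}
Take for $\O$ the henselization of $k[\pi]$ at $(\pi)$. The scheme $X$ of Corollary \ref{alg} then comes from a $k$-variety with a function, and we may assume that $X_K$ has pure dimension $e$. By Gabber's theorem \cite[5.1.2]{BB}, applied after a finite extension that makes the monodromy unipotent, $\operatorname{Gr}_aR\Psi\IC_{X_K}$ is pure of weight $e+a$. Take the stalk at $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{hensel}}

We may assume that $X'$ is affine and that $X$ is closed in $\A^d_\O$, with $\xi$ at the origin. Put $A=\widehat\O_{X,\xi}$ and $A'=\widehat\O_{X',\xi'}$. We descend $\spec A$ as $X\times_{\A^d}\spec B_\alpha$, and we descend the morphism $\spec A\to X'$ given by $f$. Over $Q$ this gives two morphisms
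$$X\xleftarrow{\ q\ }\mathcal X=X\times_{\A^d}\spec Q\xrightarrow{\ q'\ }X',$$
where $q$ is the projection and $q'_\gamma=f$. By \eqref{congr}, we may assume that $q'$ and $f$ agree modulo $\m^nA[[y]]$.

An endomorphism of a complete noetherian local ring that is the identity modulo the square of the maximal ideal is surjective, hence bijective. So $q'$ and $y$ define an isomorphism $A'[[y]]\to A[[y]]$, and each $q'_g$ defines an isomorphism $A'\to A$. In particular, the restriction of $q'$ to $y=0$ gives a morphism $f_0$ of henselizations that is an isomorphism on completions. It is therefore an isomorphism, and it is congruent to $f$ modulo $\m_\xi^n$.

Choose lattices in $\F$ and $\F'$. Filter the cohomology sheaves of their reductions by elementary sheaves, defined on $X_K$ and $X'_K$ as in \S7.1. The pull-backs of these sheaves by $q$ and $q'$ are models of elementary sheaves on $\spec R[1/\pi]$. By Proposition \ref{elem} and Lemma \ref{lift}, for $\alpha$ large, restriction to $\gamma$ is fully faithful on a category containing lattices of both $q^*\F$ and $q'^*\F'$. Hence $u$ and its inverse lift uniquely, and we obtain an isomorphism
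$$\tilde u:q^*\F\iso q'^*\F'$$
on $\mathcal X[1/\pi]$. Let $u_0$ be its restriction to $y=0$.

The morphisms from $\spec A[[y]]$ to $X$ and $X'$ given by $q$ and $q'$ are regular. By (G3), pull-back by them commutes with $R\Psi$ and with the monodromy filtration. We get isomorphisms
$$L(\F,\xi)\iso L(q^*\F)\xrightarrow{\ \tilde u\ }L(q'^*\F')\xleftarrow{\ \sim\ }L(\F',\xi').$$
The restrictions $q_g$ and $q'_g$ are also regular. By transitivity of base change maps, this composite is, for every $g$, the isomorphism that Theorem \ref{fargues} attaches to $(q'_g,\tilde u_g)$. Taking $g=\gamma$ and $g=0$ completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{Ar} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem{Be} A.~Beilinson, \emph{How to glue perverse sheaves}, in Lecture Notes in Math. 1289, Springer, 1987.
\bibitem{BB} A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16, Part 1 (1993).
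\bibitem{B1} V.~Berkovich, \emph{Vanishing cycles for formal schemes II}, Invent. Math. 125 (1996).
\bibitem{B2} V.~Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. 210 (2015).
\bibitem{Bh} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).
\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).
\bibitem{BPR} M.~Bilski, A.~Parusi\'nski and G.~Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. 26 (2017).
\bibitem{dJ} A.~J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).
\bibitem{Ek} T.~Ekedahl, \emph{On the adic formalism}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'ENS 6 (1973).
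\bibitem{Ep} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973); correction by F.-V. Kuhlmann, ibid. 153 (2003).
\bibitem{F} L.~Fargues, \emph{Filtration de monodromie et cycles \'evanescents formels}, Invent. Math. 177 (2009); arXiv:math/0511448. Section numbers refer to the arXiv version.
\bibitem{Fu} K.~Fujiwara, \emph{Theory of tubular neighborhood in \'etale topology}, Duke Math. J. 80 (1995).
\bibitem{Hu} R.~Huber, \emph{A finiteness result for direct image sheaves on the \'etale site of rigid analytic varieties}, J. Algebraic Geom. 7 (1998).
\bibitem{Il} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem{Mo} T.~Mostowski, \emph{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. 32 (1984).
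\bibitem{Pl} A.~P{\l}oski, \emph{Note on a theorem of M.~Artin}, Bull. Acad. Polon. Sci. 22 (1974).
\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).
\bibitem{Sa} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).
\bibitem{Wh} H.~Whitney, \emph{Local properties of analytic varieties}, in Differential and Combinatorial Topology, Princeton, 1965.
\end{thebibliography}
\end{document}
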